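\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Curves with a measurable coefficient]{On the bilinear Hilbert transform along curves with a measurable coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the bilinear Hilbert transform along the curves $(t,a(x)t^\alpha)$, where the coefficient $a$ is only assumed to be measurable. Gismondi and Pathak showed that it need not map into $L^1$ and left its boundedness into $L^r$, $r>1$, as an open problem. For $\alpha\neq1$ we prove all $L^p\times L^q\to L^r$ estimates with H\"older exponents $1<p,q,r<\infty$, provided that $|a|$ lies between two positive constants. We also show that this condition cannot be dropped: for every $\alpha>0$ there is a smooth coefficient with values in $(0,1]$ for which all these estimates fail.
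\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a bilinear Hilbert transform whose curve may change from point to point without any regularity. Fix $\alpha>0$ and let $[t]^\alpha$ stand for either $|t|^\alpha$ or $(\operatorname{sgn}t)|t|^\alpha$. Given a measurable function $a\colon\R\to\R$ and Schwartz functions $f,g$ on $\R$, we put
\begin{equation}\label{defH}
H_a(f,g)(x):=\textup{p.v.}\int_\R f(x-t)\,g\big(x+a(x)[t]^\alpha\big)\,\frac{dt}{t}.
\end{equation}
The principal value exists at every $x$, because the numerator is H\"older continuous in $t$ and decays rapidly. Operators of this kind go back to Lie \cite{Lie3} and to Gaitan and Lie \cite{GL}. Gismondi and Pathak \cite{GP} studied \eqref{defH} as a bilinear relative of the conjectures of Zygmund and Stein on vector fields. They proved that the associated positive maximal operator maps into $L^r$ for $r>1$, whatever the coefficient, and they left the same question for $H_a$ open.

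Our first result answers it affirmatively in the curved case, for coefficients of fixed size.

\begin{theorem}\label{thmbound}
Let $\alpha\neq1$, $0<A<B<\infty$, and
\begin{equation}\label{range}
1<p,q,r<\infty,\qquad \frac1p+\frac1q=\frac1r.
\end{equation}
For every measurable $a$ with $A\leq|a|\leq B$ we have
\begin{equation}\label{mainest}
\|H_a(f,g)\|_{L^r(\R)}\lesssim_{\alpha,p,q,B/A}\|f\|_{L^p(\R)}\|g\|_{L^q(\R)}.
\end{equation}
\end{theorem}

Among H\"older exponents with $1<p,q<\infty$ the range \eqref{range} is exact. Indeed, \eqref{mainest} fails for $r=1$ by \cite[Theorem 1.1]{GP}, and hence for $r<1$ by interpolation. Our second result says that, for general coefficients, the answer is negative.

\begin{theorem}\label{thmfail}
For every $\alpha>0$ there is a $C^\infty$ function $a\colon\R\to(0,1]$, all of whose derivatives are bounded, such that $H_a$ satisfies no estimate $L^p\times L^q\to L^{r,\infty}$ with $1\leq p,q<\infty$ and $1/p+1/q=1/r$.
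\end{theorem}

We do not settle the case in which $\alpha=1$ and $A\leq|a|\leq B$, and we do not treat infinite exponents; see Section~\ref{remarks}.

When $a$ is constant, bounds for \eqref{defH} are due to Lacey and Thiele \cite{LT} for $[t]^\alpha=t$, and to Li \cite{Li2} and Lie \cite{Lie1,Lie2} in the curved case. The curved theory rests on smoothing inequalities for a fixed curve; see also \cite{CDR}. A measurable parameter is present in the work of Benea, Bernicot, Lie, and Vitturi \cite{BBLV}, where it modulates the kernel and leaves the curve unchanged.

Our two theorems have a linear precedent in the work of Guo, Roos, Seeger, and Yung \cite{GRSY}, which continues \cite{GHLR}. For $\alpha>1$ and $2<p<\infty$, the supremum over $a\in U\subset(0,\infty)$ of the planar Hilbert transforms along $(t,a[t]^\alpha)$ is bounded on $L^p(\R^2)$ precisely when $U$ meets finitely many dyadic intervals. Neither half of this result passes directly to \eqref{defH}. The bilinear operator is the trace of the planar one on the diagonal, which is a null set. The planar counterexample, modeled on that of Karagulyan \cite{Kar}, is not a tensor product $f\otimes g$.

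The proof of Theorem~\ref{thmbound} has two main steps. In Section~\ref{smoothing} one application of the Cauchy--Schwarz inequality turns a single scale of \eqref{defH} into an average over translations and two-parameter dilations of a fixed plane curve. The unknown values of the coefficient can be confined to two of these four parameters, and local smoothing pays for a supremum over those two. The resulting gain requires one input to be locally bounded, so it cannot be summed over scales by square functions alone. In Section~\ref{proofs} we control the peaks of that input by an exponential martingale inequality. The same section proves Theorem~\ref{thmfail}. There we arrange frequencies so that the single number $a(x)$ selects a partition for a Riemann sum of one random walk against another, and this partition is allowed to look into the future.

We write $X\lesssim Y$ if $X\leq CY$ with a constant depending only on the fixed parameters, and $X\sim Y$ if $X\lesssim Y\lesssim X$. We abbreviate $e(x)=e^{2\pi ix}$ and denote the Hardy--Littlewood maximal operator by $M$.

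\section{A smoothing inequality}\label{smoothing}

Throughout this section $\beta>0$, $\beta\neq1$, $I\subset(0,\infty)$ is a compact interval, and $\lambda\geq1$.

\subsection{Two known estimates}
The first is the sharp local smoothing estimate in $L^{12}$, which follows from the decoupling theorem of Bourgain and Demeter \cite{BD} by the argument of Wolff \cite{Wol}. Let $\varepsilon>0$. Suppose that $\gamma$ is a sufficiently small $C^\infty$ perturbation of $\theta\mapsto(\theta,\theta^2/2)$ on $[-2,2]$, that $\chi$ belongs to a bounded subset of $C_c^\infty(-2,2)$, and that $\widehat F$ vanishes for $|\xi|<\mu$, where $\mu\geq1$. Then
\begin{equation}\label{LS}
\Big\|\int F(y+s\gamma(\theta))\chi(\theta)\,d\theta\Big\|_{L^{12}_{y,s}(\R^2\times I)}\lesssim_\varepsilon\mu^{-1/6+\varepsilon}\|F\|_{L^{12}(\R^2)}.
\end{equation}

The second is decoupling for the cone over a nondegenerate space curve. It is obtained from the theorem of Bourgain, Demeter, and Guth \cite{BDG} by the iteration of Pramanik and Seeger \cite{PS}; see \cite{BGHS}. Let $\Gamma\colon I\to\R^4$ be smooth, with last coordinate $1$ and $\det(\Gamma,\Gamma',\Gamma'',\Gamma''')\neq0$. Divide $I$ into intervals $J$ of length about $1/K$. If $\widehat{G_J}$ is supported within distance $\lambda K^{-3}$ of $\{\sigma\Gamma(t):|\sigma|\sim\lambda,\ t\in3J\cap I\}$, then
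\begin{equation}\label{DEC}
\Big\|\sum_JG_J\Big\|_{L^{12}(\R^4)}\lesssim_\varepsilon K^{5/12+\varepsilon}\Big(\sum_J\|G_J\|_{L^{12}(\R^4)}^{12}\Big)^{1/12}.
\end{equation}
The constant is uniform over compact families of such curves.

\subsection{Averages with two dilation parameters}
For $\chi\in C_c^\infty(I)$ and $b>0$ let
$$ \mathcal AF(y,s):=\int F(y+\gamma_s(t))\chi(t)\,dt,\qquad \gamma_s(t):=\big(s_1t^\beta,\,s_2(t+b)^\beta\big), $$
where $y,s\in\R^2$. Local smoothing for multi-parameter averages of this type was developed, by means of decoupling, by Lee, Lee, and Oh \cite{LLO} and by Chen, Guo, and Yang \cite{CGY}. We need only a small gain, but we need it while the curve degenerates as $b\to0$, so we include a proof.

\begin{lemma}\label{twoparam}
There is an integer $N_0$ such that, if $\lambda^{-1/60}\leq b\lesssim1$ and $\widehat F$ is supported where $|\xi|\sim\lambda$, then
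$$ \Big\|\sup_{y_2\in\R,\ s_2\in I}|\mathcal AF(y,s)|\Big\|_{L^{12}_{y_1,s_1}(\R\times I)}\lesssim\lambda^{-1/300}\|\chi\|_{C^{N_0}}\|F\|_{12}. $$
\end{lemma}

\begin{proof}
We normalize $\|\chi\|_{C^{N_0}}=1$ and may assume that $\lambda$ is large. The fundamental theorem of calculus on squares of side $1/\lambda$ gives
$$ \sup_{y_2,s_2}|\mathcal AF|\lesssim\lambda^{1/6}\sum_{i,j\in\{0,1\}}\lambda^{-i-j}\big\|\partial_{y_2}^i\partial_{s_2}^j\mathcal AF\big\|_{L^{12}_{y_2,s_2}(\R\times I)}. $$
Each derivative is an average of the same form applied to $\partial_2^{i+j}F$. By Bernstein's inequality it therefore suffices to prove
\begin{equation}\label{fourdim}
\|\mathcal AF\|_{L^{12}(\R^2\times I^2)}\lesssim\lambda^{-1/6-1/300}\|F\|_{12}.
\end{equation}
Put $K=\lambda^{1/30}$ and $\ell=\lambda^{-1/3}$. A smooth partition of unity in $t$, adapted to intervals $J$ of length about $1/K$, splits $\mathcal A$ into operators $\mathcal A_J$. We call an error negligible if its $L^{12}$ norm is $O(\lambda^{-100}\|F\|_{12})$, and we enlarge $I$ slightly when needed.

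\emph{Decoupling the arcs.} Let $\omega(s)$ be a bump adapted to a square of side $\ell$ centered at $s^0\in I^2$. Subdivide $\mathcal A_J$ smoothly into pieces on which $t$ stays within $\ell$ of a point $t_0$. Since $\lambda\ell^2=\lambda^{1/3}$, integration by parts in $t$ shows that for $s\in\operatorname{supp}\omega$ we may, with negligible error, restrict $\widehat F$ smoothly in such a piece to the set $|\xi\cdot\gamma_{s^0}'(t_0)|\lesssim\lambda\ell$. On this set
$$ \xi=\sigma\big(t_0^{1-\beta}/s_1^0,\,-(t_0+b)^{1-\beta}/s_2^0\big)+O(\lambda\ell),\qquad|\sigma|\sim\lambda. $$
As a function of $(y,s)$, the wave $e(\xi\cdot(y+\gamma_s(t)))$ has frequency $(\xi_1,\xi_2,\xi_1t^\beta,\xi_2(t+b)^\beta)$. Moreover, $\widehat\omega$ can be cut off to a ball of radius $\lambda\ell$ with negligible error. Thus, apart from a negligible term, the spectrum of $\omega\mathcal A_JF$ lies within $O(\lambda\ell)$ of the points
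$$ \sigma\Big(\frac{t^{1-\beta}}{s_1^0},\,-\frac{(t+b)^{1-\beta}}{s_2^0},\,\frac{t}{s_1^0},\,-\frac{t+b}{s_2^0}\Big),\qquad|\sigma|\sim\lambda,\quad t\in3J. $$
An invertible linear map of norm $O(1/b)$ sends these points to $\sigma\Gamma_b(t)$, where
$$ \Gamma_b(t):=\Big(t^{1-\beta},\ \frac{(t+b)^{1-\beta}-t^{1-\beta}}{b},\ t,\ 1\Big). $$
This family extends smoothly to $b=0$, and
\begin{equation}\label{wronskian}
\big|\det(\Gamma_b,\Gamma_b',\Gamma_b'',\Gamma_b''')\big|=\beta^2(1-\beta)^2(1+\beta)\big(t(t+b)\big)^{-2-\beta}\sim1.
\end{equation}
Since $\ell/b$ is much smaller than $K^{-3}$, we can apply \eqref{DEC}. Summing twelfth powers over a boundedly overlapping family of bumps $\omega$, we obtain, up to a negligible term,
\begin{equation}\label{decoupled}
\|\mathcal AF\|_{L^{12}(\R^2\times I^2)}\lesssim_\varepsilon K^{5/12+\varepsilon}\Big(\sum_J\|\mathcal A_JF\|_{L^{12}(\R^2\times I^2)}^{12}\Big)^{1/12}.
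\end{equation}

\emph{Estimating one arc.} Write $s=s_1(1,\kappa)$, fix $\kappa\sim1$, and let $\gamma=\gamma_{(1,\kappa)}$. Then $|\gamma'|\sim1$ and $|\det(\gamma',\gamma'')|\sim b$. Let $t_J$ be the center of $J$. Integrating by parts as before, we may replace $F$ in $\mathcal A_JF$ by its smooth Fourier restriction $F_J$ to the strip $|\xi\cdot\gamma'(t_J)|\lesssim\lambda/K$. The tangent of $\gamma$ turns at a rate comparable to $b$, so on $|\xi|\sim\lambda$ these strips have overlap $O(1/b)$. Interpolation between $L^2$ and $L^\infty$ gives
$$ \sum_J\|F_J\|_{12}^{12}\lesssim b^{-1}\|F\|_{12}^{12}. $$
Let $L$ be the matrix with columns $\gamma'(t_J)/K$ and $\gamma''(t_J)/K^2$. Then $\|L^{-1}\|\lesssim K^2/b$ and
$$ \gamma(t_J+\theta/K)=\gamma(t_J)+L\widetilde\gamma(\theta), $$
where $\widetilde\gamma$ differs from $(\theta,\theta^2/2)$ by $O((Kb)^{-1})=O(\lambda^{-1/60})$, together with all derivatives. The spectrum of $F_J\circ L$ lies in $|\xi|\gtrsim\lambda b/K^2$, and translation by $s_1\gamma(t_J)$ does not affect the norm in $y$. Hence \eqref{LS} yields
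$$ \|\mathcal A_JF_J\|_{L^{12}_{y,s_1}(\R^2\times I)}\lesssim_\varepsilon K^{-1}(\lambda b/K^2)^{-1/6+\varepsilon}\|F_J\|_{12}. $$
We sum in $J$ and integrate in $\kappa$. This bounds \eqref{decoupled} by a constant times $\lambda^{-1/6+2\varepsilon}(Kb)^{-1/4}\|F\|_{12}$. As $(Kb)^{-1/4}\leq\lambda^{-1/240}$, estimate \eqref{fourdim} follows.
\end{proof}

\subsection{The bilinear estimate at a single scale}
Let $(\chi_c)_{c\in I}$ be a measurable bounded family in $C_c^\infty(I)$. For real numbers $\rho,R$ with $0<|\rho|\leq|R|$ define
\begin{equation}\label{model}
B^{\rho,R}_c(u,v)(x):=\int u(x+\rho\theta)\,v(x+Rc\,\theta^\beta)\,\chi_c(\theta)\,d\theta.
\end{equation}
Let $P$ be the Fourier multiplier with symbol $\phi(R\xi/\lambda)$, for a fixed $\phi\in C_c^\infty(\R\setminus\{0\})$.

\begin{proposition}\label{single}
If $J$ is an interval of length $|R|$ and $|v(x)|\leq(1+\operatorname{dist}(x,J)/|J|)^2$, then
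$$ \int_J\sup_{c\in I}\big|B_c^{\rho,R}(u,Pv)\big|\lesssim\lambda^{-1/600}|J|^{1/2}\|u\|_{L^2(CJ)}. $$
Both $C$ and the implicit constant are independent of $\rho$ and $R$.
\end{proposition}

\begin{proof}
After an affine change of variables, $\rho=1$ and $J$ is centered at the origin. Only the values of $u$ and $Pv$ on a fixed dilate of $J$ enter. The part of $v$ outside a larger dilate contributes $O(\lambda^{-1})$ to $Pv$ there, so we discard it. Then $v_0(y):=(Pv)(Ry)$ is bounded, has $L^{12}$ norm $O(1)$, and has spectrum in $|\xi|\sim\lambda$.

Linearize the supremum by a measurable $c\colon\R\to I$, and the absolute value by a function $h$ with $|h|\leq\one_J$. Substituting $z=x+\theta$ and using the Cauchy--Schwarz inequality in $z$, we bound the integral by $\|u\|_{L^2(CJ)}\mathcal Q^{1/2}$, where
$$ \mathcal Q:=\int\Big|\int h(x)\,v_0\big(x/R+c(x)(z-x)^\beta\big)\chi_{c(x)}(z-x)\,dx\Big|^2dz. $$
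Expand the square, and call the two points $x$ and $x-\delta$ with $\delta>0$. With $F=v_0\otimes\overline{v_0}$ we get
$$ \mathcal Q\leq2\int_J\int_0^{C}\Big|\int F\Big(\frac xR+c(x)\theta^\beta,\ \frac{x-\delta}{R}+c(x-\delta)(\theta+\delta)^\beta\Big)\chi_{x,\delta}(\theta)\,d\theta\Big|\,d\delta\,dx, $$
where the functions $\chi_{x,\delta}$ form a bounded subset of $C_c^\infty(I)$. The range $\delta\leq2\lambda^{-1/60}$ contributes $O(\lambda^{-1/60}|J|)$.

Divide the remaining range into intervals $b\leq\delta\leq2b$, and on each of them substitute $\theta=\delta t/b$. The inner integral takes the form $\mathcal AF(y,s)$, on a larger interval $I$, with
$$ y_1=x/R,\quad s_1=c(x)(\delta/b)^\beta,\qquad y_2=(x-\delta)/R,\quad s_2=c(x-\delta)(\delta/b)^\beta. $$
Its amplitude depends on $(x,\delta)$. We remove this dependence by writing the amplitude as a fixed cutoff times a Fourier series in $t$; the coefficients decay rapidly, uniformly in $(x,\delta)$. Next we take the supremum over $y_2$ and $s_2$. For each fixed $x$ the map $\delta\mapsto s_1$ is monotone, with derivative comparable to $1/b$. We can therefore change variables from $\delta$ to $s_1$, and afterwards from $x$ to $y_1\in[-1/2,1/2]$, without differentiating $c$. By H\"older's inequality and Lemma~\ref{twoparam}, the contribution is $O(b\lambda^{-1/300}|J|)$. Summation over dyadic $b$ gives $\mathcal Q\lesssim\lambda^{-1/300}|J|$.
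\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\subsection{Decomposition of the operator}
We begin with Theorem~\ref{thmbound}. Dilating the line by a factor $D$ multiplies the values of the coefficient by $D^{1-\alpha}$. Since $\alpha\neq1$, after splitting $[A,B]$ into dyadic intervals it suffices to estimate $\sup_a|H_a(f,g)|$, where from now on $a$ runs over the constants with $1\leq|a|\leq2$.

Choose an odd smooth $\psi$, supported in $1/2\leq|t|\leq2$, with $\sum_k2^{-k}\psi(2^{-k}t)=1/t$. Put
$$ T_{k,a}(f,g)(x):=\int f(x-2^kt)\,g\big(x+a2^{\alpha k}[t]^\alpha\big)\psi(t)\,dt. $$
By Fatou's lemma we may let $k$ run over a finite interval of integers, as long as the bounds do not depend on it. The symbol of $T_{k,a}$ is $m_a(2^k\xi,2^{\alpha k}\eta)$, where
$$ m_a(\xi,\eta):=\int e\big(-\xi t+a\eta[t]^\alpha\big)\psi(t)\,dt. $$
For a large constant $C_0$, the derivative of the phase has size comparable to $|\xi|+|\eta|$ outside the region $C_0^{-1}\leq|\eta/\xi|\leq C_0$. Let $\lambda$ run over $1,2,4,\ldots$. Take a smooth $\phi_1$, supported in $1/2\leq|\xi|\leq2$, with $\sum_\lambda\phi_1(\xi/\lambda)=1$ for $|\xi|\geq1$. Take $\phi_2\in C_c^\infty(\R\setminus\{0\})$ equal to $1$ on $(2C_0)^{-1}\leq|\eta|\leq2C_0$. Then
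$$ m_a(\xi,\eta)=m_a^0(\xi,\eta)+\sum_\lambda m_a(\xi,\eta)\phi_1(\xi/\lambda)\phi_2(\eta/\lambda), $$
where $m_a^0$ and $\partial_am_a^0$ are Schwartz functions, uniformly in $a$, and vanish at the origin.

For fixed $\lambda$ define $f_k,g_k$ by $\widehat{f_k}(\xi)=\phi_1(2^k\xi/\lambda)\widehat f(\xi)$ and $\widehat{g_k}(\eta)=\phi_2(2^{\alpha k}\eta/\lambda)\widehat g(\eta)$, and set
$$ \mathcal S_\lambda(f,g):=\sup_a\sum_k|T_{k,a}(f_k,g_k)|. $$
It remains to bound the contribution of $m_a^0$ and to prove that
\begin{equation}\label{decay}
\|\mathcal S_\lambda(f,g)\|_r\lesssim\lambda^{-\sigma}\|f\|_p\|g\|_q
\end{equation}
for some $\sigma=\sigma(p,q)>0$.

\subsection{The paraproduct}
The fundamental theorem of calculus in $a$ removes the supremum from the contribution of $m_a^0$. We thus need bounds in the range \eqref{range} for the symbol $\sum_km(2^k\xi,2^{\alpha k}\eta)$, where $m$ is a Schwartz function with $m(0,0)=0$. Estimates of this kind are standard, see \cite{Li1}, and we recall the argument.

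Let $\varphi\in C_c^\infty(\R)$ equal $1$ near $0$, and write
$$ m(\xi,\eta)=m(\xi,0)\varphi(\eta)+\varphi(\xi)m(0,\eta)+m'(\xi,\eta). $$
The function $m'$ vanishes on both axes, so its smooth localization to $|\xi|\sim2^i$, $|\eta|\sim2^j$ is $O(2^{-|i|-|j|})$ times a normalized bump. After separating the variables by a Fourier series, we estimate it by the Cauchy--Schwarz inequality in $k$ and two square functions.

The other two terms are symmetric. Localizing the first to $|\xi|\sim2^i$ produces $O(2^{-|i|})$ times a sum $\sum_k\Delta_kf\,S_kg$. Here $\Delta_k$ is a Littlewood--Paley operator at frequency $2^{i-k}$, and $S_k$ has symbol $\varphi(2^{\alpha k}\eta)$. There are $O(1)$ indices with $2^{-\alpha k}\sim2^{i-k}$. Where $2^{-\alpha k}$ is much smaller than $2^{i-k}$, the terms have lacunary spectra, and the Littlewood--Paley inequality bounds their sum by $\|(\sum_k|\Delta_kf|^2)^{1/2}Mg\|_r$. The remaining indices form an interval $[k_1,k_2]$, over which the sum equals
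$$ S_{k_1}g\sum_{k=k_1}^{k_2}\Delta_kf-\sum_{n=k_1}^{k_2-1}(S_n-S_{n+1})g\sum_{k=n+1}^{k_2}\Delta_kf. $$
The terms of the sum in $n$ again have lacunary spectra. We conclude by the square function estimate for $g$ and the $L^p$ bound for the maximal partial sums of $\sum_k\Delta_kf$. All constants are independent of $i$.

\subsection{A bound without decay}
Consider the shifted square functions
$$ S_1^tf(x):=\Big(\sum_k|f_k(x-2^kt)|^2\Big)^{1/2},\qquad S_2^tg(x):=\Big(\sum_k|g_k(x+2^{\alpha k}t)|^2\Big)^{1/2}. $$
For $|t|\lesssim1$ they are uniformly bounded on $L^2$, and their $\ell^2$-valued kernels have H\"ormander constant $O(\log2\lambda)$. Their norms on $L^p$, $1<p<\infty$, are therefore $O(\log2\lambda)$; see \cite{Mus}. The Cauchy--Schwarz inequality in $k$, H\"older's inequality in $t$, and a change of variables in the second factor give
$$ \mathcal S_\lambda(f,g)(x)\lesssim\Big(\int_{|t|\lesssim1}(S_1^tf(x))^p\,dt\Big)^{1/p}\Big(\int_{|t|\lesssim1}(S_2^tg(x))^q\,dt\Big)^{1/q}. $$
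Hence, throughout the range \eqref{range},
\begin{equation}\label{nodecay}
\|\mathcal S_\lambda(f,g)\|_r\lesssim(\log2\lambda)^2\|f\|_p\|g\|_q.
\end{equation}
We will show that, for $|f|\leq\one_{E_1}$, $|g|\leq\one_{E_2}$, and $\nu:=(|E_1||E_2|)^{1/2}$,
\begin{equation}\label{restricted}
\|\mathcal S_\lambda(f,g)\|_2\lesssim\lambda^{-\sigma_0}\nu^{1/2}
\end{equation}
with an absolute $\sigma_0>0$. Once the supremum and the absolute values are linearized, geometric means of \eqref{nodecay} and \eqref{restricted} give restricted estimates with power decay at every point of \eqref{range}. Multilinear interpolation \cite[Chapter 3]{Thi} then gives \eqref{decay}.

\subsection{A martingale inequality}
The next lemma is a variant of Burkholder's inequality \cite{Bur} for sums of nonnegative adapted functions.

\begin{lemma}\label{martingale}
Let $\mathcal F_0\subset\mathcal F_1\subset\cdots\subset\mathcal F_n$ be generated by dyadic partitions of $\R$. For $1\leq k\leq n$ and $1\leq c\leq N$, let $X_{k,c}\geq0$ be $\mathcal F_k$-measurable. Put
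$$ W:=\max_c\sum_k\E(X_{k,c}|\mathcal F_{k-1}),\qquad D:=\max_{k,c}X_{k,c}. $$
Then
$$ \Big\|\max_c\sum_kX_{k,c}\Big\|_2\lesssim\|W\|_2+\log(2N)\sum_{\delta\in2^{\mathbb Z}}\delta\,|\{D>\delta/2\}|^{1/2}. $$
\end{lemma}

\begin{proof}
For fixed $\delta$ let $Y_{k,c}:=X_{k,c}\one_{\{\delta/2<X_{k,c}\leq\delta\}}$ and
$$ Z_\delta:=\max_c\Big(\sum_k\big(Y_{k,c}-2\E(Y_{k,c}|\mathcal F_{k-1})\big)\Big)_+. $$
Then $\max_c\sum_kX_{k,c}\leq2W+\sum_\delta Z_\delta$. Let $\tau$ be the first $k$ for which some $Y_{k,c}$ is nonzero. The function $Z_\delta$ vanishes outside $\{\tau\leq n\}\subset\{D>\delta/2\}$. Since $e^y\leq1+2y$ on $[0,1]$, the function
$$ \exp\Big(\delta^{-1}\sum_{k>j}\big(Y_{k,c}-2\E(Y_{k,c}|\mathcal F_{k-1})\big)\Big) $$
has conditional expectation at most $1$ given $\mathcal F_j$. On $\{\tau=j\}$ the terms with $k\leq j$ add up to at most $\delta$. Summing over $j$ and $c$, we find that the mean of $\exp(Z_\delta/\delta)$ over $\{\tau\leq n\}$ is $O(N)$. Thus $\|Z_\delta\|_2\lesssim\delta\log(2N)|\{D>\delta/2\}|^{1/2}$.
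\end{proof}

\subsection{Proof of the restricted estimate \eqref{restricted}}
We treat separately each sign of $t$, each sign of $a$, and the two ranges $2^{\alpha k}\geq2^k$ and $2^{\alpha k}<2^k$. In each case the corresponding part of $T_{k,a}(f_k,g_k)$ is an operator $B_c^{\rho_k,R_k}(u_k,v_k)$ as in \eqref{model}. In the first range we take $\theta=|t|$ and
$$ (u_k,v_k)=(f_k,g_k),\quad(|\rho_k|,|R_k|)=(2^k,2^{\alpha k}),\quad\beta=\alpha,\quad c=|a|. $$
In the second we take $\theta=|a||t|^\alpha$ and
$$ (u_k,v_k)=(g_k,f_k),\quad(|\rho_k|,|R_k|)=(2^{\alpha k},2^k),\quad\beta=1/\alpha,\quad c=|a|^{-1/\alpha}. $$
It will be important that $c$ does not depend on $k$.

Let $w_s(x):=|s|^{-1}(1+|x/s|)^{-4}$ and
$$ U_k:=(|u_k|^2*w_{\rho_k})^{1/2},\qquad V_k:=(|v_k|^2*w_{R_k})^{1/2}. $$
We have $V_k(x+y)\leq(1+|y/R_k|)^2V_k(x)$, and similarly for $U_k$. By duality and the maximal theorem, the $L^p(\ell^2)$ norms of $(U_k)$ and $(V_k)$ are controlled by those of $(u_k)$ and $(v_k)$ when $2\leq p<\infty$. The Littlewood--Paley inequality therefore gives
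\begin{equation}\label{UV}
\Big\|\sum_kU_kV_k\Big\|_s\lesssim\nu^{1/s},\qquad1\leq s<\infty.
\end{equation}

Put $\varepsilon=1/1200$ and $\Omega_k:=\{|v_k|>\lambda^\varepsilon V_k\}$. By Chebyshev's inequality, $\Omega_k$ has density $O(\lambda^{-2\varepsilon})$ in every interval of length $|R_k|$, so
\begin{equation}\label{thin}
\one_{\Omega_k}*w_{R_k}\lesssim\lambda^{-2\varepsilon}.
\end{equation}
Choose $P_k$ as in Proposition~\ref{single} with $P_kv_k=v_k$, and split $v_k=v_k^\flat+v_k^\sharp$, where $v_k^\sharp:=P_k(v_k\one_{\Omega_k})$.

\emph{The part $v_k^\flat$.} Apply Proposition~\ref{single} on each interval of a partition of $\R$ into intervals of length $|R_k|$, and sum by the Cauchy--Schwarz inequality. This gives
$$ \Big\|\sup_c|B_c^{\rho_k,R_k}(u_k,v_k^\flat)|\Big\|_1\lesssim\lambda^{\varepsilon-1/600}\|u_k\|_2\|V_k\|_2\lesssim\lambda^{-\varepsilon}\|u_k\|_2\|v_k\|_2. $$
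The sum over $k$ of these suprema thus has $L^1$ norm $O(\lambda^{-\varepsilon}\nu)$. Each supremum is also $O(U_kV_k)$ pointwise, by the Cauchy--Schwarz inequality in $\theta$. By \eqref{UV} the sum has $L^4$ norm $O(\nu^{1/4})$. Its $L^2$ norm is therefore $O(\lambda^{-\varepsilon/3}\nu^{1/2})$.

\emph{The part $v_k^\sharp$.} We have $|B_c^{\rho_k,R_k}(u_k,v_k^\sharp)|\lesssim X_{k,c}$, where
$$ X_{k,c}(x):=\int_I\big(|u_k|*w_{\rho_k/\lambda}\big)(x+\rho_k\theta)\,\big((|v_k|\one_{\Omega_k})*w_{R_k/\lambda}\big)(x+R_kc\,\theta^\beta)\,d\theta. $$
This quantity changes by a bounded factor when $x$ moves by $|\rho_k|/\lambda$ and $c$ moves by $1/\lambda$. In particular, we may restrict $c$ to a set of $N\lesssim\lambda$ values, the same for all $k$.

H\"older's inequality and \eqref{thin} give the pointwise bound
$$ X_{k,c}\lesssim U_k\,(|v_k|^3*w_{R_k})^{1/3}(\one_{\Omega_k}*w_{R_k})^{1/6}\lesssim\lambda^{-\varepsilon/3}(M\one_{E_1}\,M\one_{E_2})^{1/3}. $$
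The product $M\one_{E_1}M\one_{E_2}$ is at most $1$, and it exceeds $t$ on a set of measure $O(\nu t^{-1/2})$. Consequently $D:=\max_{k,c}X_{k,c}$ satisfies
\begin{equation}\label{largest}
\|D\|_2\lesssim\sum_{\delta\in2^{\mathbb Z}}\delta\,|\{D>\delta/2\}|^{1/2}\lesssim\lambda^{-\varepsilon/3}\nu^{1/2}.
\end{equation}
This already handles the $O(1)$ indices for which $|R_k/\rho_k|$ is below a large constant.

For the other indices, the map $(x,\theta)\mapsto(x+\rho_k\theta,\,x+R_kc\,\theta^\beta)$ is injective and its Jacobian has size comparable to $|R_k|$. If $Q$ is an interval of length comparable to $|\rho_k|$ and $x_0\in Q$, then this change of variables and \eqref{thin} yield
\begin{equation}\label{mean}
\frac1{|Q|}\int_QX_{k,c}\lesssim(|u_k|*w_{\rho_k})(x_0)\,\big((|v_k|\one_{\Omega_k})*w_{R_k}\big)(x_0)\lesssim\lambda^{-\varepsilon}U_k(x_0)V_k(x_0).
\end{equation}
Divide these indices into $O(\log2\lambda)$ classes so that, after relabeling within a class, $|\rho_{k-1}|\geq2\lambda|\rho_k|$. Let $\mathcal F_k$ be generated by the dyadic intervals with length in $(|\rho_k|/(2\lambda),|\rho_k|/\lambda]$, and take $\mathcal F_0$ sufficiently coarse. The atoms of $\mathcal F_{k-1}$ then have length at least $|\rho_k|$. Also $X_{k,c}\sim\E(X_{k,c}|\mathcal F_k)$, so Lemma~\ref{martingale} applies. By \eqref{mean}, the dual form of Doob's inequality, and \eqref{UV},
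$$ \|W\|_2\lesssim\lambda^{-\varepsilon}\Big\|\sum_k\E(U_kV_k|\mathcal F_{k-1})\Big\|_2\lesssim\lambda^{-\varepsilon}\nu^{1/2}. $$
Together with \eqref{largest}, and after summing over the classes, this gives
$$ \Big\|\sup_c\sum_kX_{k,c}\Big\|_2\lesssim(\log2\lambda)^2\lambda^{-\varepsilon/3}\nu^{1/2}. $$
We have proved \eqref{restricted}, and with it Theorem~\ref{thmbound}.

\subsection{Failure for unrestricted coefficients}
We now prove Theorem~\ref{thmfail}, so $\alpha>0$ is arbitrary. Fix a large integer $K$. We first construct a coefficient for which the weak type norm is at least a constant multiple of $K$.

\emph{Step 1: two random walks.} Let $z_m,w_i$ be independent and uniformly distributed on the unit circle. For an interval $Q$ of integers put
$$ S(Q):=\sum_{m,i\in Q,\ m\leq i}z_mw_i, $$
and call $Q$ \emph{bad} if $\operatorname{Re}S(Q)\leq-K|Q|$. Every sufficiently long interval is bad with probability at least some $p_K>0$. To see this, split $Q$ into its left and right halves $Q',Q''$, so that
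$$ S(Q)=S(Q')+S(Q'')+\Big(\sum_{m\in Q'}z_m\Big)\Big(\sum_{i\in Q''}w_i\Big). $$
By the central limit theorem, the last term has real part at most $-K|Q|$ with probability bounded below. Changing the signs of $w$ on $Q'$ and of $z$ on $Q''$ preserves that term and negates $S(Q')+S(Q'')$. The claim follows.

We now cover most indices by bad intervals, as in the classical proof that Brownian paths have infinite $2$-variation; compare \cite{Tay}. A \emph{block} of generation $0$ is a single index. A block of generation $h+1$ consists of one initial index followed by $N_h$ consecutive blocks of generation $h$. Note that a proper sub-block always starts later than the block containing it.

Let $u_h$ be the expected proportion of the indices in a block of generation $h$ that lie in no bad sub-block, the block itself included. By the law of large numbers, $u_{h+1}\leq(1-p_K)u_h+o(1)$ as $N_h\to\infty$. We can thus choose a block $[1,n]$ for which this expected proportion is at most $1/100$. Only its sub-blocks will be used.

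Let $\mathcal M_i$ be the family of maximal members among the bad blocks contained in $[1,i]$. Put
$$ F:=\sum_{m=1}^nz_m,\qquad G:=\sum_{i=1}^nw_i,\qquad Z:=S([1,n])-\sum_{Q\in\mathcal M_n}S(Q). $$
The blocks of $\mathcal M_n$ cover at least $n/2$ indices with probability at least $0.98$. Both $S([1,n])$ and $FG$ have $L^2$ norm at most $n$. Hence, with probability at least $0.96$,
\begin{equation}\label{large}
\operatorname{Re}Z\geq Kn/2-10n,\qquad|FG|\leq10n.
\end{equation}

\emph{Step 2: encoding the blocks by one number.} Define
$$ j_i:=\sum_{Q\in\mathcal M_i}10^{-\min Q},\qquad k_i:=1+j_{i-1}-\frac{10^{-i}}4,\qquad l_m:=1-\frac{10^{-m}}{\sqrt3}, $$
with $j_0=0$. If $i$ lies in no bad block, then $\mathcal M_n$ consists of $\mathcal M_{i-1}$ and of blocks to the right of $i$. Thus $0\leq j_n-j_{i-1}\leq10^{-i}/9$, and
$$ l_i<k_i-j_n<l_{i+1}. $$
Suppose instead that $i\in Q\in\mathcal M_n$, and let $m=\min Q$. The families $\mathcal M_n$ and $\mathcal M_{i-1}$ agree to the left of $Q$. All their other members, except for $Q\in\mathcal M_n$, start after $m$. Thus $|j_n-j_{i-1}-10^{-m}|\leq10^{-m}/9$, and
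$$ l_{m-1}<k_i-j_n<l_m. $$
The two cases together show that
\begin{equation}\label{encoded}
Z=\sum_{m,i\,:\ l_m<k_i-j_n}z_mw_i.
\end{equation}
The same comparison with $n$ replaced by $i$ gives $j_i\geq j_{i-1}$. So $k_1<k_2<\cdots<k_n$. Moreover, $k_i$ depends only on $z$ and $w_1,\ldots,w_{i-1}$.

Let $\mathcal K\subset(0.9,1.2)$ be the finite set of all possible values of the $k_i$, and $\mathcal J\subset[0,1]$ that of $j_n$. These sets are rational, so $k-j\neq l_m$ for all $k\in\mathcal K$ and $j\in\mathcal J$. We realize the construction on the torus $\mathbb X$ with independent coordinates $z_1,\ldots,z_n$ and $\zeta_k$, $k\in\mathcal K$, by setting recursively $w_i:=\zeta_{k_i}$. Each step reads a coordinate that has not been read before, so the $w_i$ have the required joint distribution with $z$. The event $E_k:=\{k\in\{k_1,\ldots,k_n\}\}$ depends only on $z$ and on the $\zeta_{k'}$ with $k'<k$, and $G=\sum_k\one_{E_k}\zeta_k$.

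Approximate each $\one_{E_k}$ in $L^K(\mathbb X)$ by a trigonometric polynomial $P_k$ in those same variables. Let $\vartheta=1/\alpha$ if $[t]^\alpha$ is odd and $\vartheta=0$ if it is even. Put
$$ \widetilde G:=\sum_kP_k\zeta_k,\qquad Y_j:=-F\widetilde G+(1+\vartheta)\sum_{m,k\,:\ l_m<k-j}z_mP_k\zeta_k\quad(j\in\mathcal J). $$
For good enough approximations we have $\|\widetilde G-G\|_K\leq1$, and \eqref{large} and \eqref{encoded} give $|Y_{j_n}|>Kn/4$ with probability at least $0.9$. By Khintchine's inequality,
\begin{equation}\label{khintchine}
\|F\|_{L^p(\mathbb X)}+\|\widetilde G\|_{L^p(\mathbb X)}\lesssim_p\sqrt n,\qquad1\leq p\leq K,
\end{equation}
with a constant independent of $K$. Approximating the level sets of $j_n$ from inside by compact sets, we find a smooth function $\widetilde\jmath\colon\mathbb X\to[0,1]$ and an open set $\Omega\subset\mathbb X$ of measure greater than $1/2$ on which $\widetilde\jmath\in\mathcal J$ and $|Y_{\widetilde\jmath}|>Kn/4$.

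\emph{Step 3: transfer to the line.} For $\xi,\eta>0$ let
$$ \mathfrak m(\xi,\eta):=\textup{p.v.}\int e\big(-\xi t+\eta[t]^\alpha\big)\frac{dt}t. $$
It depends only on $\eta/\xi^\alpha$, and
\begin{equation}\label{limits}
\mathfrak m(\xi,\eta)\to-i\pi\ \text{ as }\eta/\xi^\alpha\to0,\qquad\mathfrak m(\xi,\eta)\to i\pi\vartheta\ \text{ as }\eta/\xi^\alpha\to\infty.
\end{equation}
For the first limit normalize $\xi=1$, and for the second $\eta=1$. On $|t|\leq T$ we pair $t$ with $-t$ and use dominated convergence. By van der Corput's lemma on dyadic intervals, the tail is $O(T^{-\min(1,\alpha)/2})$, uniformly when the other variable is small. This also justifies using $\mathfrak m(\xi,a(x)\eta)$ as the symbol of $H_a$ for the functions below.

We use widely separated frequencies, as in Bourgain's transference argument \cite{Bou}. For a large $\Lambda$ set
$$ \xi_m:=\Lambda^{(l_m-2K)/\alpha},\qquad\eta_k:=\Lambda^k. $$
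Let $\Phi(x)\in\mathbb X$ be the point with coordinates $z_m=e(\xi_mx)$ and $\zeta_k=e(\eta_kx)$. Avoiding countably many $\Lambda$, we may assume that these frequencies are rationally independent, so that $\Phi$ is equidistributed. Define
$$ a_K(x):=\Lambda^{-2K-\widetilde\jmath(\Phi(x))}. $$
This function takes values in $(0,1]$ and all its derivatives are bounded. If $\Lambda$ is large, those of order at most $K$ are bounded by $1$.

As $\Lambda\to\infty$, every frequency $\eta$ of $(P_k\zeta_k)\circ\Phi$ equals $(1+o(1))\eta_k$. Therefore, at a point where $\widetilde\jmath(\Phi(x))=j\in\mathcal J$,
$$ a_K(x)\,\eta/\xi_m^\alpha=(1+o(1))\Lambda^{k-j-l_m}. $$
This tends to $\infty$ if $l_m<k-j$, and to $0$ otherwise. Fix a Schwartz function $\phi$ with compact spectrum and $|\phi|\geq1$ on $[-1,1]$, and let
$$ f(x):=\phi(x/R)F(\Phi(x)),\qquad g(x):=\phi(x/R)\widetilde G(\Phi(x)). $$
Choose first $\Lambda$ and then $R$ sufficiently large. By \eqref{limits},
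$$ \big|H_{a_K}(f,g)(x)-i\pi\phi(x/R)^2\,Y_{\widetilde\jmath}(\Phi(x))\big|\leq1\qquad\text{whenever }\Phi(x)\in\Omega. $$
By equidistribution, $|H_{a_K}(f,g)|>Kn/2$ on a subset of $[-R,R]$ of measure at least $R$. Equidistribution and \eqref{khintchine} also give $\|f\|_p\lesssim_p\sqrt n\,R^{1/p}$ and $\|g\|_q\lesssim_q\sqrt n\,R^{1/q}$ for $1\leq p,q\leq K$. Hence
\begin{equation}\label{lower}
\|H_{a_K}(f,g)\|_{L^{r,\infty}([-R,R])}\gtrsim_{p,q}K\,\|f\|_p\|g\|_q.
\end{equation}

\emph{Step 4: a single coefficient.} The value $H_a(f,g)(x)$ depends on the coefficient only through $a(x)$. Translate the examples belonging to different $K$ so that their intervals $[-R,R]$ are at mutual distance greater than $2$. Let $a$ agree with the translated $a_K$ on the corresponding interval, and join it to the constant $1$ by a convex combination with fixed smooth cutoffs at unit scale. Then $0<a\leq1$, every derivative of $a$ is bounded, and the translates of \eqref{lower} hold for all large $K$. This proves Theorem~\ref{thmfail}.

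\section{Closing remarks}\label{remarks}

\subsection{Straight lines}
For $\alpha=1$ the determinant \eqref{wronskian} vanishes, and the analogue of Theorem~\ref{thmbound} is a problem of a different kind. Let $[t]^\alpha=t$, multiply both $f$ and $g$ by $e(Nx)$, and take $a=1+\mu/N$ with a bounded measurable $\mu$. As $N\to\infty$, the modulus of \eqref{defH} tends to
$$ \Big|\,\textup{p.v.}\int f(x-t)g(x+t)\,e(\mu(x)t)\,\frac{dt}t\Big|. $$
A bound for measurable slopes in $[1/2,2]$ would thus include the bilinear Hilbert--Carleson operator with linear phase, which is one of the resonant cases excluded in \cite{BBLV}. Our argument does not reach this case.

\subsection{Endpoints and constants}
We applied square functions to both inputs, and this is why we require $p,q<\infty$. We do not know whether Theorem~\ref{thmbound} persists when one exponent is infinite, or whether it has a weak type version at $r=1$, as the positive maximal operator does \cite{GP}. Our proof bounds the constant in \eqref{mainest} by $O(1+\log(B/A))$, and \eqref{lower} shows that it tends to infinity with $B/A$. Its exact order of growth remains to be found.

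\end{document}
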